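\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremIntro}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbf T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cOL}{\mathcal O_\Lambda}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
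\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title[Moduli spaces in higher rank]{Moduli spaces of representations of higher-rank graph C$^*$-algebras and their universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brothier, Sims and Wijesena partitioned the spectrum of a $k$-graph C$^*$-algebra by a dimension vector, and parametrised the pieces of finite dimension by smooth manifolds when $k=1$.
We describe these pieces for every $k$.
Up to a Euclidean factor each of them is a complex algebraic variety, and its quotient by the gauge action is a quasi-projective variety defined over $\Q$.
For $k=1$ we determine which pieces are nonempty and show that they are connected.
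For $k\geq2$ our description is optimal: we construct one $2$-graph, with a single vertex and with C$^*$-algebra $\cO_2$, for which every connected quasi-projective variety over $\ov\Q$ is a component of one of these quotients.
\end{abstract}

\maketitle

\section{Introduction}

The irreducible representations of a separable C$^*$-algebra that is not of type~I admit no reasonable parametrisation \cite{Glimm}.
One may still look for large parts of the spectrum that do.
For the Cuntz algebras such a part is formed by the finitely correlated representations, which are dilations of finite tuples of matrices.
They were classified by Bratteli, Jorgensen, Kishimoto and Werner \cite{BJKW} and by Davidson, Kribs and Shpigel \cite{DKS}, and Fuller extended the classification to product systems over $\N^k$ \cite{Fuller}.
Starting from the Pythagorean construction of Brothier and Jones \cite{BJ}, Brothier and Wijesena organised these representations into smooth manifolds \cite{BWa}.

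Brothier, Sims and Wijesena \cite{BSW} recently developed this approach for the C$^*$-algebra $\cOL$ of a row-finite locally convex $k$-graph $\Lambda$ \cite{KP,RSY}.
To each finitely supported $d:\Lambda^0\to\N$ they attach a subset $\Spec(d)$ of the spectrum, consisting of the classes of Pythagorean dimension vector $d$, and they identify it with the set of classes of irreducible $d$-dimensional modules over a non-self-adjoint algebra.
Their main result \cite[Theorem 2]{BSW} concerns the case $k=1$: the set $\Spec(d)$ is empty or is a smooth manifold of a dimension given by an explicit formula.
Nonemptiness is decided there in examples only, and for $k\geq2$ some families of representations of one $2$-graph are constructed.
The subsequent articles \cite{Brothier,BE} treat certain $1$-graphs and $\cO_\infty$.

\textbf{Aim of this paper.}
We extend the main result of \cite{BSW} to all ranks, complete it in rank one, and determine which spaces can occur in higher rank.

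\textbf{Approach and main results.}
The modules of \cite{BSW} are families of matrices subject to two kinds of equations.
The factorisation rules of $\Lambda$ are polynomial, whereas the Pythagorean relations involve adjoints.
For $k\geq2$ these equations need not be transverse, so the submersion argument used for $k=1$ is not available.
We remove the Pythagorean relations instead.
They select, up to unitary conjugacy, one point in each orbit of a group of conjugations and rescalings, and all $k$ colours can be normalised at once by a common Perron--Frobenius vector.

Let $\ell$ be the number of colours of edges received by the support of $d$.
Let $\cM(d)$ be the complex variety of classes of irreducible $d$-dimensional modules over the path algebra of $\Lambda$ in which each of these colours acts nontrivially.
As in \cite{BSW}, the topology of $\Spec(d)$ is the one induced by matrix modules, and not the hull-kernel topology.

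\begin{theoremIntro}\label{theo:A}
Let $\Lambda$ be a countable row-finite locally convex $k$-graph with $k\geq1$, and let $d\neq0$ be a finitely supported dimension vector.
\begin{enumerate}
\item There is a canonical homeomorphism $\Spec(d)\times\R_{>0}^\ell\simeq\cM(d)$.
\item The space $\Spec(d)$ is partitioned into finitely many smooth manifolds. If $\cM(d)$ is smooth of complex dimension $m$, then $\Spec(d)$ is a smooth manifold of dimension $2m-\ell$.
\item The quotient of $\Spec(d)$ by the gauge action of $\T^k$ is canonically homeomorphic to a complex quasi-projective variety $\cY(d)$ defined over $\Q$.
\end{enumerate}
\end{theoremIntro}

In rank one this reduces the study of $\Spec(d)$ to the work of Le Bruyn and Procesi on quivers \cite{LP}.
Put
$$D(v):=\sum_{e\in v\Lambda^1}ds(e)\quad\text{and}\quad D'(v):=\sum_{e\in\Lambda^1v}dr(e).$$

\begin{theoremIntro}\label{theo:B}
Assume that $k=1$ and let $Q$ be the full subgraph on the support of $d$.
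Then $\Spec(d)$ is nonempty exactly in the following cases:
\begin{enumerate}
\item $d$ is the indicator function of a vertex that receives no edge of $\Lambda$;
\item $Q$ is an oriented cycle and $d=1$ on $Q$;
\item $Q$ is strongly connected, has an edge, is not an oriented cycle, and $dv\leq\min(D(v),D'(v))$ at each of its vertices.
\end{enumerate}
In the first case $\Spec(d)$ is a point.
In the other two it is a connected manifold of dimension $1+2\sum_vdv(D(v)-dv)$, and $\Spec(d)\times\R$ is diffeomorphic to the smooth irreducible variety $\cM(d)$.
\end{theoremIntro}

One would like $\Spec(d)$ to be a manifold in every rank.
This already fails for a $2$-graph with four edges, see Section~\ref{sec:small}.
Our principal result is that Theorem~\ref{theo:A}(3) is the only restriction on the components of $\cY(d)$, and that one graph suffices to show it.

\begin{theoremIntro}\label{theo:C}
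There is a $2$-graph $\Gamma$ with one vertex and finitely many edges such that $\cO_\Gamma\simeq\cO_2$ and the following holds.
For every quasi-projective variety $X$ defined over $\Q$ and every sufficiently large even integer $d$, the variety $X$ is isomorphic to an open and closed subvariety of $\cY(d)=\Spec(d)/\T^2$.
The corresponding open and closed subset of $\Spec(d)$ is a principal $\T^2$-bundle over $X$, which can be taken trivial if $X$ is affine.
\end{theoremIntro}

Hence, for each $k\geq2$, the connected components of the varieties $\cY(d)$ of $k$-graphs are \emph{precisely} the connected quasi-projective varieties defined over $\ov\Q$ (Corollary~\ref{cor:all}).
If $X$ is projective and the graph may depend on $X$, then $d=2$ is enough while $d=1$ is not (Section~\ref{sec:dim2}).
We also compute every $\Spec(d)$ for the $2$-graph of Brin's group $2V$, which settles a point left open at the end of \cite{BSW}.
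Varieties are always reduced and may be reducible.
We prove nothing about representations of infinite Pythagorean dimension.

Several of our ideas have precedents.
For a $1$-graph with one vertex, the Perron--Frobenius normalisation is the canonical form of matrix product states \cite{FNW,HMOV}.
For $k=1$ the varieties $\cM(d)$ appear in \cite{LP}, and in \cite{BWb} for Leavitt path algebras, while $\cY(d)$ was studied by Reineke \cite{Reineke09}.
Theorem~\ref{theo:C} is a universality theorem in the tradition of Mn\"ev, Kapovich--Millson and Vakil \cite{Mnev,KM,Vakil}.
Projective varieties were realised as moduli of modules over algebras depending on the variety by Hille and Huisgen-Zimmermann \cite{Hille,HZ}, and our use of the Veronese embedding follows \cite{Reineke13}.
The difficulty here is that we cannot choose the relations: those of a $2$-graph must match the blue-red paths bijectively with the red-blue paths.
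Moreover, the modules must be irreducible and the graph is fixed in advance.

\section{Higher-rank graphs and their modules}

This section fixes notation and states the results that we use.

\subsection{Linear and Pythagorean modules}
A $k$-graph is a countable category $\Lambda$ with a functor $\deg:\Lambda\to\N^k$ such that each decomposition $\deg\lambda=m+n$ comes from a unique factorisation $\lambda=\mu\nu$ with $\deg\mu=m$ and $\deg\nu=n$.
We follow the conventions of \cite{BSW}.
Thus $r,s$ are the range and source maps, $\Lambda^0$ and $\Lambda^1$ are the sets of vertices and edges, and $v\Lambda^{e_i}$ is the set of edges of colour $i$ with range $v$.
The generators of $\cOL$ are denoted $x_\lambda$, and the gauge action is $\gamma_t(x_\lambda)=t^{\deg\lambda}x_\lambda$ for $t\in\T^k$.

\begin{center}\textbf{Throughout, $\Lambda$ is row-finite and locally convex, and $d:\Lambda^0\to\N$ is nonzero and finitely supported.}\end{center}

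Put $H_v:=\C^{dv}$ and $H:=\bigoplus_vH_v$.

\begin{definition}
A \emph{linear module} of dimension $d$ is a family $A=(A_\lambda)_{\lambda\in\Lambda}$ of operators on $H$ such that $A_v$ is the orthogonal projection onto $H_v$ and $A_{\lambda\mu}=A_\mu A_\lambda$ for composable $\lambda,\mu$.
It is \emph{irreducible} if $\{0\}$ and $H$ are its only invariant subspaces.
It is \emph{Pythagorean} if
$$\sum_{e\in v\Lambda^{e_i}}A_e^*A_e=A_v\quad\text{whenever }v\Lambda^{e_i}\neq\emptyset.$$
We write $\Lin(d)$ for the set of linear modules and $\Irr(d)$ for the subset of irreducible Pythagorean ones.
\end{definition}

A linear module is determined by its edge operators, which are only required to satisfy $A_fA_e=A_{e'}A_{f'}$ when $ef=f'e'$.
By row-finiteness only finitely many edges can act nontrivially.
Hence $\Lin(d)$ is an affine variety defined over $\Q$.
The groups $G:=\prod_v\GL(H_v)$ and $U(d):=\prod_vU(H_v)$ act on it by conjugation.

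A Pythagorean module $A$ dilates to a representation $\Pi(A)$ of $\cOL$, in which $H$ is a cyclic subspace and $x_\lambda^*$ restricts to $A_\lambda$ on $H$.

\begin{theorem}[{\cite[Corollary 6.6]{BSW}}; see also \cite{Fuller}]\label{theo:BSW}
The map $\Pi$ induces a bijection from the isomorphism classes of elements of $\Irr(d)$ onto $\Spec(d)$.
\end{theorem}

Isomorphic elements of $\Irr(d)$ are unitarily conjugate; this follows, for instance, from Proposition~\ref{prop:normal}.
We identify $\Spec(d)$ with the topological space $\Irr(d)/U(d)$.
Composing with $\gamma_{\bar t}$ then corresponds to replacing $A_\lambda$ by $t^{\deg\lambda}A_\lambda$.

\subsection{Invariant theory}\label{sec:GIT}
Let $R$ be the algebra of $G$-invariant regular functions on $\Lin(d)$.
The following facts are standard for quivers \cite{Artin,LP,Luna}, and pass to $\Lin(d)$ because it is a closed $G$-stable subvariety of the representation space of a finite quiver.
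The algebra $R$ is finitely generated and is generated by the functions $\tr A_\lambda$.
Two modules have the same image in the affine variety $W$ of $R$ if and only if they have the same composition factors.
The irreducible modules form a Zariski open set whose image in $W$ is open, and the map onto this image is a principal $G/\C^*$-bundle.
In particular, it is a quotient map for the Euclidean topology.

Let $C$ be the set of colours $i$ such that $v\Lambda^{e_i}\neq\emptyset$ for some $v$ with $dv\neq0$, so that $\ell=|C|$.

\begin{definition}
Let $\Lin^\circ(d)$ be the Zariski open set of irreducible linear modules such that, for each $i\in C$, some edge of colour $i$ acts by a nonzero operator.
We set $\cM(d):=\Lin^\circ(d)/G\subset W$.
\end{definition}

Edges whose colour is not in $C$ act by zero.
The torus $\bT:=(\C^*)^C$ acts on $\Lin(d)$, $W$ and $\cM(d)$ by multiplying the edges of colour $i$ by $t_i$.
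This grades $R$ by $\N^C$, with $R_0=\C$.

\section{Moduli spaces in arbitrary rank}

If $C=\emptyset$, then all edges act by zero.
In that case $\Spec(d)$ and $\cM(d)$ are a point if $\dim H=1$ and are empty otherwise, and we put $\cY(d):=\cM(d)$.

\begin{center}\textbf{In the rest of this section $C$ is nonempty.}\end{center}

\subsection{A normal form}
Let $\cB:=\bigoplus_vB(H_v)$.
For $A\in\Lin(d)$ and $i\in C$ define the completely positive map
$$\Phi_i:\cB\to\cB,\quad \Phi_i(T):=\sum_{e\in\Lambda^{e_i}}A_e^*TA_e.$$
The factorisation property gives $\Phi_i\Phi_j(T)=\sum_{\deg\lambda=e_i+e_j}A_\lambda^*TA_\lambda$, so these maps commute.

\begin{lemma}\label{lem:unital}
An irreducible linear module is Pythagorean if and only if $\Phi_i(1)=1$ for all $i\in C$.
In particular, $\Irr(d)\subset\Lin^\circ(d)$.
\end{lemma}
\begin{proof}
The condition is clearly sufficient.
Conversely, fix $i\in C$ and let $K$ be the sum of the $H_v$ with $v\Lambda^{e_i}=\emptyset$.
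If the source of a path receives an edge of colour $i$, then so does its range, by the factorisation property.
Hence $K$ is invariant.
Since $i\in C$ we have $K\neq H$, so $K=\{0\}$.
Summing the Pythagorean relations over the support of $d$ gives $\Phi_i(1)=1$.
\end{proof}

We use the Perron--Frobenius theorem of Evans and H\o egh-Krohn \cite[Section 2]{EH}.
Let $\Psi$ be a positive map of a finite dimensional C$^*$-algebra $\cB$ that preserves no corner $p\cB p$ with $p\neq0,1$.
Then its spectral radius is an algebraically simple eigenvalue with a positive invertible eigenvector, and every positive eigenvector of $\Psi$ is a multiple of this one.

\begin{proposition}\label{prop:normal}
The following assertions hold for $A\in\Lin^\circ(d)$.
\begin{enumerate}
\item There are a unique positive invertible $P\in\cB$ of trace one and a unique $\kappa(A)\in\R_{>0}^C$ such that $\Phi_i(P)=\kappa_i(A)^2P$ for all $i\in C$. Both depend real-analytically on $A$.
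\item The module $A^\flat:=\kappa(A)^{-1}\cdot P^{1/2}AP^{-1/2}$ belongs to $\Irr(d)$. If $A\in\Irr(d)$, then $A^\flat=A$ and $\kappa(A)=1$.
\item If $A'=t\cdot gAg^{-1}$ with $t\in\bT$ and $g\in G$, then $\kappa(A')=|t|\kappa(A)$ and $(A')^\flat$ is unitarily conjugate to $(t/|t|)\cdot A^\flat$.
\end{enumerate}
\end{proposition}
\begin{proof}
Proof of (1).
Put $\Psi:=\sum_{i\in C}\Phi_i$.
If a projection $p\in\cB$ satisfies $\Psi(p)\in p\cB p$, then $pA_e(1-p)=0$ for all edges $e$.
So $(1-p)H$ is invariant and $p\in\{0,1\}$.
Let $P$ be the Perron--Frobenius vector of $\Psi$ with trace one.
Each $\Phi_i$ commutes with $\Psi$ and thus preserves the line $\C P$.
Moreover, $\Phi_i(P)$ is positive and nonzero, because $P$ is invertible and some edge of colour $i$ acts nontrivially.
This proves existence.
Any other solution is a positive eigenvector of $\Psi$, which gives uniqueness.
A normalised eigenvector for an algebraically simple eigenvalue depends analytically on the operator, and $\kappa_i(A)^2=\tr\Phi_i(P)$.

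Proof of (2).
We have
$$\sum_{e\in\Lambda^{e_i}}(A_e^\flat)^*A_e^\flat=\kappa_i(A)^{-2}P^{-1/2}\Phi_i(P)P^{-1/2}=1.$$
Both statements now follow from Lemma~\ref{lem:unital} and the uniqueness in (1).

Proof of (3).
The maps associated to $A'$ are
$$T\mapsto|t_i|^2(g^*)^{-1}\Phi_i(g^*Tg)g^{-1}.$$
Hence $\kappa(A')=|t|\kappa(A)$, and the vector $P'$ of $A'$ is a positive multiple of $(g^*)^{-1}Pg^{-1}$.
It follows that $u:=(P')^{1/2}gP^{-1/2}$ is a multiple of a unitary, and $(A')^\flat=(t/|t|)\cdot uA^\flat u^{-1}$.
\end{proof}

\subsection{The quotient by the gauge action}
Write $\mathbf1:=(1,\dots,1)\in\N^C$ and consider the projective variety
$$\ov\cY(d):=\Proj\bigoplus_{m\geq0}R_{m\mathbf1}.$$
Call a linear module \emph{semistable} if some element of some $R_{m\mathbf1}$ with $m\geq1$ does not vanish on it.
Let $\varpi$ be the natural morphism from the open set of semistable modules to $\ov\cY(d)$.

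\begin{proposition}\label{prop:quotient}
All modules in $\Lin^\circ(d)$ are semistable.
Their image $\cY(d)$ under $\varpi$ is a Zariski open subset of $\ov\cY(d)$ defined over $\Q$, and $\varpi^{-1}(\cY(d))=\Lin^\circ(d)$.
The map $\cM(d)\to\cY(d)$ is a geometric quotient by $\bT$, and is a quotient map for the Euclidean topology.
\end{proposition}
\begin{proof}
Fix $A\in\Lin^\circ(d)$ and $i\in C$.
Since $\Phi_i^m(P)\neq0$ for all $m$, the algebra spanned by the $A_\lambda$ with $\deg\lambda$ a positive multiple of $e_i$ is not nilpotent.
An algebra of matrices of trace zero is nilpotent, so one of these $A_\lambda$ has nonzero trace.
Taking powers, we obtain $N\geq1$ and functions $f_i\in R_{Ne_i}$ for $i\in C$ that do not vanish at $A$.
Their product $f$ lies in $R_{N\mathbf1}$, so $A$ is semistable.

Let $W_f:=\{f\neq0\}\subset W$ and $S:=\{f_i=1\text{ for all }i\}\subset W_f$.
Let $\mu\subset\bT$ be the finite group of elements of order dividing $N$.
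The action map identifies $W_f$ with $(\bT\times S)/\mu$.
Therefore $W_f\to S/\mu$ is a geometric quotient by $\bT$, and is open for both topologies.
The coordinate ring of $S/\mu$ is the degree zero part of $R[f^{-1}]$, so $S/\mu$ is the chart $\{f\neq0\}$ of $\ov\cY(d)$.

The set $\cM(d)\cap W_f$ is open and $\bT$-stable.
Hence its image in this chart is open, and it is the full preimage of that image.
By Section~\ref{sec:GIT}, the preimage of $\cM(d)$ in $\Lin(d)$ is $\Lin^\circ(d)$.
Letting $A$ vary proves everything except rationality.
Finally, the graded algebra $R$ is defined over $\Q$ and $\Lin^\circ(d)$ is stable under all field automorphisms of $\C$.
So $\cY(d)$ is defined over $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:A}]
By Proposition~\ref{prop:normal} the maps
\begin{equation}\label{eq:homeo}
([A],t)\mapsto[t\cdot A]\quad\text{and}\quad[A]\mapsto([A^\flat],\kappa(A))
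\end{equation}
are well-defined, continuous and mutually inverse between $\Spec(d)\times\R_{>0}^C$ and $\cM(d)$.
They are equivariant for $\bT=\T^C\times\R_{>0}^C$.
This gives (1), and (3) follows by Proposition~\ref{prop:quotient}.

By (1), the group $\R_{>0}^C$ acts freely and properly on $\cM(d)$ with quotient $\Spec(d)$.
Partition $\cM(d)$ by its iterated singular loci and by local dimension.
The pieces are finitely many $\bT$-stable complex manifolds, and the quotient manifold theorem applied to each of them gives (2).
\end{proof}

\section{The case of directed graphs}

We now take $k=1$ and let $Q$ be the full subgraph on the support of $d$.
Then $\Lin(d)$ is the vector space of $d$-dimensional representations of the opposite quiver of $Q$.
Suppose that $Q$ has an edge.
By Le Bruyn and Procesi \cite[Theorem 4]{LP}, this space contains an irreducible representation if and only if condition (2) or (3) of Theorem~\ref{theo:B} holds.

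\begin{proof}[Proof of Theorem~\ref{theo:B}]
If $C=\emptyset$, then we saw that $\Spec(d)$ is a point in case (1) and is empty otherwise.
Assume that $C\neq\emptyset$.
Then $\Lin^\circ(d)$ consists of the irreducible elements of $\Lin(d)\setminus\{0\}$.
It is empty if $Q$ has no edge.
If $Q$ has an edge, then $\Lin^\circ(d)$ is nonempty exactly in cases (2) and (3), because irreducibility is an open condition.

In these cases $\Lin^\circ(d)$ is a nonempty Zariski open subset of a complex vector space of dimension $\sum_vdv\,D(v)$.
It is a principal $G/\C^*$-bundle over $\cM(d)$, so $\cM(d)$ is smooth and irreducible of dimension $1+\sum_vdv(D(v)-dv)$.
Theorem~\ref{theo:A} gives the connectedness and the dimension of $\Spec(d)$.
The maps \eqref{eq:homeo} lift to smooth maps between $\Irr(d)\times\R_{>0}$ and $\Lin^\circ(d)$.
They are therefore diffeomorphisms for the smooth structure on $\Irr(d)/U(d)$ constructed in \cite[Section 7]{BSW}.
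\end{proof}

\begin{remark}
The dimension formula of \cite[Theorem 2]{BSW} does not apply in case (1), where no Pythagorean relation is imposed.
Note also that for $k=1$ a nonempty $\cY(d)$ is dominated by an open subset of an affine space, and is thus irreducible and unirational.
\end{remark}

\section{From graded rings to $2$-graphs}\label{sec:rings}

In this section we transfer modules over a ring with fairly general relations to a $2$-graph, without creating new deformations.

Let $E$ and $F$ be finite sets of blue and red edges.
Any bijection $E\times F\to F\times E$, $(e,f)\mapsto(f',e')$, defines a $2$-graph with one vertex whose linear modules are the families of matrices satisfying $A_eA_f=A_{f'}A_{e'}$ \cite[Section 6]{KP}.
From now on we use the same symbol for an edge and for its matrix.

\subsection{Construction of the graph}

\begin{definition}
An \emph{admissible ring} is a graded unital ring $B=\bigoplus_{m\geq0}B_m$ given by finitely many generators of degree $0$ or $1$ and finitely many relations, together with some distinguished generators $y_1,\dots,y_b$ of degree one.
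Each relation is either homogeneous of degree $0$ or $1$ with integer coefficients, or of the form $pq=p'q'$ where $p,q,p',q'$ are generators of degree one.

A \emph{$B$-module} is a unital ring morphism $\rho:B\to M_n(\C)$.
It is \emph{regular} if some complex linear combination of the $\rho(y_\beta)$ is invertible.
\end{definition}

Fix an admissible ring $B$.
Write each relation of degree at most one as an equality between two sums, possibly empty, of words in the generators.
Let $F_0\subset B_0$ and $F_1\subset B_1$ be the finite sets formed by $0$, $1$, the generators, the subwords of these words and the partial sums of these sums, each in its own degree.
Enlarge $F_1$ by adding $y_\beta p$ and $py_\beta$ for all $\beta$ and all $p\in F_0$.
Let
$$\cG:=M_2(F_0)\quad\text{and}\quad\cS:=M_2(F_1)$$
be the finite sets of $2\times2$ matrices with entries in $F_0$ and in $F_1$.
We identify an element of $B$ with the corresponding scalar matrix, and write $E_{ab}\in\cG$ for the matrix units.

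Choose a permutation $(i,j)\mapsto(i',j')$ of $\cS\times\cS$ whose cycles are the fibres of the product map $\cS\times\cS\to M_2(B_2)$.
Choose also a permutation $\sigma$ of $\cS$ with a single cycle.

\begin{definition}
The $2$-graph $\Lambda_B$ has one vertex, blue edges $a_i,a_i'$ for $i\in\cS$, and red edges $b_i,b_i'$ for $i\in\cS$ and $c$.
Its rules are, for $i,j\in\cS$,
\begin{align}
a_ib_j&=b_ia_j,& a_ib_j'&=b_ia_j',& a_i'b_j&=b_i'a_j',\label{eq:flip}\\
a_i'b_j'&=b_{i'}'a_{j'},& a_ic&=ca_i,& a_i'c&=ca_{\sigma(i)}'.\label{eq:rel}
\end{align}
\end{definition}

Each blue-red product occurs once on the left and each red-blue product occurs once on the right, so this is indeed a $2$-graph.
The edge $c$ serves only to obtain the following lemma.

\begin{lemma}\label{lem:O2}
The C$^*$-algebra of $\Lambda_B$ is isomorphic to $\cO_2$.
\end{lemma}
\begin{proof}
There are $m:=2|\cS|\geq2$ blue and $m+1$ red edges.
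Since $\log m/\log(m+1)$ is irrational, the graph is aperiodic \cite[Section 3]{DY}.
Its C$^*$-algebra is therefore unital, separable, simple, nuclear and purely infinite, and satisfies the UCT \cite[Proposition 4.8 and Theorem 5.5]{KP}, \cite[Proposition 8.8]{Sims}.
By \cite[Proposition 3.16]{Evans}, the direct sum of its $K$-groups is the homology of the Koszul complex over $\Z$ of the pair $(1-m,-m)$.
These integers are coprime, so the $K$-groups vanish.
The Kirchberg--Phillips theorem \cite{Phillips} concludes.
\end{proof}

A $B$-module $\rho$ on $\C^n$ extends entrywise to an action of $M_2(B)$ on $\C^2\otimes\C^n$.
For $\tau\in\C^*$ the formulas
$$a_i=a_i'=\rho(i),\qquad b_i=b_i'=\tau\rho(i),\qquad c=0$$
define a linear module $\wh\rho(\tau)\in\Lin(2n)$ of $\Lambda_B$.
We put $\wh\rho:=\wh\rho(1)$.

\subsection{Deformations}
We say that a family of matrices is \emph{nondegenerate} if the kernels of its members intersect trivially and their ranges span the whole space.
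An irreducible family in dimension at least two is nondegenerate.
The next lemma is a form of the double centraliser description of multipliers.

\begin{lemma}\label{lem:multiplier}
Let $(u_i)$ be a finite nondegenerate family, and assume that $u_iw_j=w_i'u_j$ for all $i,j$.
Then there is a unique matrix $T$ such that $w_i=Tu_i$ and $w_i'=u_iT$ for all $i$.
\end{lemma}
\begin{proof}
Choose matrices $l_i$ with $\sum_il_iu_i=1$ and put $T:=\sum_il_iw_i'$.
Then $Tu_j=\sum_il_iu_iw_j=w_j$, and so $u_iTu_j=u_iw_j=w_i'u_j$.
Since the ranges of the $u_j$ span, we get $u_iT=w_i'$ and the uniqueness of $T$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\rho$ be an irreducible regular $B$-module on $\C^n$.
\begin{enumerate}
\item The family $(\rho(i))_{i\in\cS}$ is irreducible. In particular, $\wh\rho\in\Lin^\circ(2n)$.
\item Given a neighbourhood of $\rho$, every linear module of $\Lambda_B$ close enough to $\wh\rho$ is conjugate to $\wh{\rho'}(\tau)$ for some $\tau\in\C^*$ and some $B$-module $\rho'$ in that neighbourhood.
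\end{enumerate}
\end{proposition}
\begin{proof}
Fix scalars $\lambda_\beta$ such that $U:=\sum_\beta\lambda_\beta\rho(y_\beta)$ is invertible on $\C^2\otimes\C^n$.

Proof of (1).
Let $K$ be invariant under $\rho(\cS)$.
Then $UK=K$.
For $g\in\cG$ we have $gy_\beta\in\cS$, and thus $\rho(g)K=\rho(g)UK\subset K$.
Using the matrix units we get $K=\C^2\otimes K'$, and $K'$ is invariant under all the generators of $B$.
Hence $K'$ is $\{0\}$ or $\C^n$.

Proof of (2).
We proceed in three steps.

\emph{Step 1: reduction to one family of matrices.}
For a linear module close to $\wh\rho$, the families $(a_i)$ and $(a_i')$ are irreducible and some $b_i$ is nonzero.
Lemma~\ref{lem:multiplier} applied to the first rule of \eqref{eq:flip} gives $b_i=Ta_i=a_iT$.
By Schur's lemma $T$ is a nonzero scalar $\tau$.
The second rule becomes $a_ib_j'=\tau a_ia_j'$ for all $i$, so $b_j'=\tau a_j'$.
The third becomes $a_i'a_j=a_i'a_j'$ for all $i$, so $a_j'=a_j$.

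By the second rule of \eqref{eq:rel}, the matrix $c$ is a scalar.
By the third, $c(a_i-a_{\sigma(i)})=0$ for all $i$.
The $a_i$ are not all equal, since they are irreducible and $2n\geq2$.
Hence $c=0$.
Write $T_i:=a_i$ for $i\in\cS$.
The first rule of \eqref{eq:rel} now says that
\begin{equation}\label{eq:quadratic}
T_iT_j=T_lT_m\quad\text{whenever $i,j,l,m\in\cS$ and $ij=lm$ in $M_2(B)$.}
\end{equation}

\emph{Step 2: the operators of degree zero.}
Put $Y_\beta:=T_{y_\beta}$.
The matrix $\sum_\beta\lambda_\beta Y_\beta$ is close to $U$, so it is invertible and $(Y_\beta)$ is nondegenerate.
For $g\in\cG$, equation \eqref{eq:quadratic} gives $Y_\alpha T_{gy_\beta}=T_{y_\alpha g}Y_\beta$.
By Lemma~\ref{lem:multiplier} there is a unique matrix $T_g$ with
$$T_{gy_\beta}=T_gY_\beta\quad\text{and}\quad T_{y_\beta g}=Y_\beta T_g\quad\text{for all }\beta.$$
It equals $(\sum_\beta\lambda_\beta T_{gy_\beta})(\sum_\beta\lambda_\beta Y_\beta)^{-1}$, and is thus close to $\rho(g)$.
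We have now defined $T$ on the disjoint union $\cG\sqcup\cS$, and we claim that
\begin{equation}\label{eq:mult}
T_lT_m=T_{lm}\quad\text{whenever $l,m,lm\in\cG\sqcup\cS$ and $\deg l+\deg m\leq1$.}
\end{equation}
Indeed, if $l,m\in\cG$, then
$$Y_\alpha T_lT_mY_\beta=T_{y_\alpha l}T_{my_\beta}=Y_\alpha T_{lmy_\beta}=Y_\alpha T_{lm}Y_\beta.$$
If $l\in\cG$ and $m\in\cS$, then $Y_\alpha T_lT_m=T_{y_\alpha l}T_m=Y_\alpha T_{lm}$.
The remaining case is symmetric, and nondegeneracy gives \eqref{eq:mult}.

\emph{Step 3: additivity.}
For $0\in\cG$ the matrix $T_0$ is an idempotent close to $0$, so $T_0=0$.
Hence $T_{E_{ab}}T_{E_{a'b'}}=\delta_{b,a'}T_{E_{ab'}}$.
Then $T_{E_{11}}+T_{E_{22}}$ is an idempotent close to $1$, so it is $1$.
Conjugating the module by $\sum_a(E_{a1}\otimes1)T_{E_{1a}}$, which is close to $1$, we may assume that $T_{E_{ab}}=E_{ab}\otimes1$.

By \eqref{eq:mult}, for each $p\in F_0\sqcup F_1$ there is $\varphi(p)\in M_n(\C)$, close to $\rho(p)$, with $T_{pE_{11}}=E_{11}\otimes\varphi(p)$.
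For $m\in\cG\sqcup\cS$, the identities $(E_{1a}m)E_{b1}=m_{ab}E_{11}$ show that $T_m$ is the block matrix with entries $\varphi(m_{ab})$.
Applying \eqref{eq:mult} to
$$pE_{11}\cdot qE_{11}=pqE_{11}\quad\text{and}\quad
\begin{pmatrix}p&q\\0&0\end{pmatrix}\begin{pmatrix}1&0\\1&0\end{pmatrix}=(p+q)E_{11},$$
we find that $\varphi(pq)=\varphi(p)\varphi(q)$ and $\varphi(p+q)=\varphi(p)+\varphi(q)$ whenever all the arguments lie in $F_0\sqcup F_1$.
Moreover, $\varphi(0)=0$ and $\varphi(1)=1$.

By induction along subwords and partial sums, the values of $\varphi$ on the generators satisfy the relations of $B$ of degree at most one.
They satisfy the quadratic relations by \eqref{eq:quadratic}.
So they define a $B$-module $\rho'$ close to $\rho$, and the same induction shows that $\rho'=\varphi$ on $F_0\sqcup F_1$.
Thus $a_i=\rho'(i)$ for all $i\in\cS$, and our linear module is $\wh{\rho'}(\tau)$.
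\end{proof}

\section{A universal $2$-graph}

We now construct one admissible ring whose modules encode all quasi-projective varieties.
The generators of degree zero will be rigid and will store a system of equations, and the generators of degree one will store a solution.

\subsection{Systems of equations}
Index the coordinates of $\C^n$ by $[n]:=\{0,\dots,n-1\}$.
Eight maps $\nu_1,\dots,\nu_8:[n]\to[n]$ define the system
\begin{equation}\label{eq:system}
z_{\nu_1(i)}+z_{\nu_2(i)}=z_{\nu_3(i)},\qquad z_{\nu_4(i)}z_{\nu_5(i)}=z_{\nu_6(i)}z_{\nu_7(i)}\qquad(i\in[n])
\end{equation}
and the linear map $w(z):=z\circ\nu_8$.
Let $\ov X\subset\bP^{n-1}$ be the variety of solutions of \eqref{eq:system}.

\begin{lemma}\label{lem:equations}
Let $X$ be a quasi-projective variety defined over $\Q$.
There is $L\geq1$ such that for all $n>L$ one can choose $\nu_1,\dots,\nu_8$ with the following properties:
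\begin{enumerate}
\item $X$ is isomorphic to $\{[z]\in\ov X:\ w(z)\neq0\}$;
\item if $z$ is a solution, then each of the vectors $z$ and $z\circ\nu_\alpha$ has at most $L$ nonzero entries;
\item if $X$ is affine, then some coordinate vanishes nowhere on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $X$ in a projective space over $\Q$, inside a standard affine chart if $X$ is affine.
Its closure and its boundary are cut out by finitely many integer forms, which we may take of the same degree.
Compose with the Veronese embedding of that degree.
The image of this embedding is cut out by equations $z_az_b=z_{a'}z_{b'}$, and our forms become linear.

Write each of these linear forms as $l=l^+-l^-$, where $l^+$ and $l^-$ are sums of coordinates.
Add new coordinates for the zero form, for the partial sums of $l^+$ and $l^-$, and for $l$.
Each is determined from earlier coordinates by an equation $z_a+z_b=z_{a'}$, and the vanishing of a coordinate is the equation $z_a+z_a=z_a$.
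We obtain a system in coordinates $z_0,\dots,z_{N-1}$ and a set $I\subset[N]$, such that $X$ is the locus of solutions where some $z_i$ with $i\in I$ is nonzero.
After discarding redundant linear equations, at most $N$ of them remain.

Let $L\geq N$ be at least the number of quadratic equations, and take $n>L$.
Add coordinates $z_N,\dots,z_{n-1}$ with the equations $z_i+z_i=z_i$.
There are now at most $n$ equations of each kind.
List them using $\nu_1,\dots,\nu_7$, list $I$ using $\nu_8$, and give the value $n-1$ to all unused entries.
As $z_i=0$ for $i\geq N$, we obtain (1) and (2).
For (3), take the power of the coordinate that defines the affine chart.
\end{proof}

\subsection{The ring and its modules}

\begin{definition}
Let $B$ have generators $h,u,v,J,h_\alpha,f_\alpha$ of degree zero and $Z,Z_\alpha,y_1,y_2$ of degree one, where $1\leq\alpha\leq8$.
With $p:=1-uv$ and $q:=1-vu$, the relations are
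\begin{gather}
hu-uh=u,\quad vh-hv=v,\quad uvu=u,\quad hp=0,\label{eq:B1}\\
uJ=uvJ,\quad Jv=Juv,\quad pJp=p,\label{eq:B2}\\
h_\alpha h=hh_\alpha,\quad f_\alpha h=h_\alpha f_\alpha,\quad f_\alpha J=J,\label{eq:B3}\\
Zh=hZ,\quad Z_\alpha h=hZ_\alpha,\quad Z_\alpha J=f_\alpha ZJ,\label{eq:B4}\\
y_1u=uy_1,\quad y_2v=vy_2,\quad y_1pJ=Z_8J,\quad y_2qJ=vZ_8J,\label{eq:B5}\\
Z_1+Z_2=Z_3,\quad Z_4Z_5=Z_6Z_7.\label{eq:B6}
\end{gather}
The distinguished generators are $y_1,y_2$.
This ring is admissible, and we put $\Gamma:=\Lambda_B$.
\end{definition}

Fix $n\geq2$ and maps $\nu_1,\dots,\nu_8$, and let $(\epsilon_i)_{i\in[n]}$ be the standard basis of $\C^n$.
The \emph{standard} matrices of degree zero are the following.
We take $h=\diag(0,\dots,n-1)$, the shift $u:\epsilon_i\mapsto\epsilon_{i+1}$ with $u\epsilon_{n-1}=0$, its transpose $v$, and the matrix $J$ with all entries $1$.
We take $h_\alpha=\diag(\nu_\alpha(i))_i$, and define $f_\alpha$ by $f_\alpha\xi=\xi\circ\nu_\alpha$.
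Then $p$ and $q$ are the projections onto $\C\epsilon_0$ and $\C\epsilon_{n-1}$, and \eqref{eq:B1}--\eqref{eq:B3} hold.

With these matrices, \eqref{eq:B4} says that $Z=\diag(z)$ and $Z_\alpha=\diag(z\circ\nu_\alpha)$ for some $z\in\C^n$.
Put $w:=w(z)$.
Then \eqref{eq:B5} says that $y_1$ commutes with $u$ and sends $\epsilon_0$ to $w$, and that $y_2$ commutes with $v$ and sends $\epsilon_{n-1}$ to $vw$.
Equivalently,
$$y_1=\sum_{i=0}^{n-1}w_iu^i\quad\text{and}\quad y_2=\sum_{i=1}^{n-1}w_iv^{n-i}.$$
Finally, \eqref{eq:B6} is the system \eqref{eq:system}.
So the $B$-modules that are standard in degree zero correspond to the solutions $z$ of \eqref{eq:system}.
We denote them by $\rho_z$.
Elements of $B_1$ act by matrices that depend linearly on $z$.

\begin{lemma}\label{lem:rigid}
Let $z$ be a solution of \eqref{eq:system}.
\begin{enumerate}
\item The module $\rho_z$ is irreducible, and it is regular if $w(z)\neq0$.
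\item Every $B$-module close enough to $\rho_z$ is conjugate to $\rho_{z'}$ for some solution $z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of (1).
The matrices $h,u,v$ have no common proper nonzero invariant subspace.
For $\lambda\in\C$ put $u_\lambda:=u+\lambda v^{n-1}$.
Then $u_\lambda^n=\lambda$ and $u_\lambda^i=u^i+\lambda v^{n-i}$ for $1\leq i\leq n-1$.
Hence $y_1+\lambda y_2=\sum_iw_iu_\lambda^i$.
If $w\neq0$, then this matrix is invertible unless $\lambda$ is the $n$th power of a root of the polynomial $\sum_iw_ix^i$.
This excludes finitely many $\lambda$.

Proof of (2).
After conjugating by a matrix close to $1$, we may assume that $h=\diag(\eta_i)$ with $|\eta_i-i|<1/4$.
The first relation of \eqref{eq:B1} reads $(\eta_i-\eta_l-1)u_{il}=0$.
So $u_{il}=0$ unless $i=l+1$.
Since $u_{l+1,l}$ is close to $1$, we also get $\eta_{l+1}=\eta_l+1$, and a diagonal conjugation close to $1$ makes $u$ standard.
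The second relation shows that $v_{il}=0$ unless $l=i+1$, the third that $v$ is standard, and the fourth that $\eta_0=0$.
So $h$ is standard.

The first two relations of \eqref{eq:B2} say that all the entries of $J$ are equal, and the third that they are $1$.
By \eqref{eq:B3} the matrix $h_\alpha$ is diagonal, its $i$th entry $\eta_{\alpha,i}$ is close to $\nu_\alpha(i)$, and $(l-\eta_{\alpha,i})(f_\alpha)_{il}=0$.
Thus the $i$th row of $f_\alpha$ is supported at $l=\nu_\alpha(i)$.
The relation $f_\alpha J=J$ shows that this entry is $1$, and then $\eta_{\alpha,i}=\nu_\alpha(i)$.
The module is therefore standard in degree zero.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:C}}
We have $\cO_\Gamma\simeq\cO_2$ by Lemma~\ref{lem:O2}.
Express each element of the finite set $F_1$ as an integer combination of words of degree one, and let $c_0\geq1$ bound the total number of words used.
This constant depends only on $\Gamma$.

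Given $X$, take $L$ as in Lemma~\ref{lem:equations} and any $n>c_0L$.
Choose the $\nu_\alpha$ by that lemma, identify $X$ with the open subset $\{w\neq0\}$ of $\ov X$, and put $d:=2n$.

\emph{Claim 1: for a solution $z$, we have $\wh{\rho_z}\in\Lin^\circ(d)$ if and only if $w(z)\neq0$.}

If $w(z)\neq0$, apply Lemma~\ref{lem:rigid}(1) and Proposition~\ref{prop:transfer}(1).
If $w(z)=0$, then $y_1$ and $y_2$ act by zero, while $Z$ and the $Z_\alpha$ have rank at most $L$.
So every word of degree one has rank at most $L$.
The common kernel $K$ of $\rho_z(F_1)$ thus has codimension at most $c_0L<n$.
All the edges of $\Gamma$ vanish on $\C^2\otimes K\neq\{0\}$, so $\wh{\rho_z}$ is reducible.

\emph{Claim 2: the formula $\iota([z]):=\varpi(\wh{\rho_z})$ defines a morphism $X\to\cY(d)$ with Zariski closed image.}

The function $\tr((a_Zb_Z)^m)$ belongs to $R_{m\mathbf1}$ and takes the value $2\sum_iz_i^{2m}$ at $\wh{\rho_z}$.
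If $z\neq0$, then one of these power sums is nonzero, and $\wh{\rho_z}$ is semistable.
Since $\wh{\rho_z}$ is linear in $z$, the formula defines a morphism $\ov\iota:\ov X\to\ov\cY(d)$.
Its image is closed because $\ov X$ is projective.
By Claim~1 and Proposition~\ref{prop:quotient} we have $\ov\iota^{\,-1}(\cY(d))=X$.
Hence $\iota(X)=\ov\iota(\ov X)\cap\cY(d)$ is closed in $\cY(d)$.

\emph{Claim 3: the set $\iota(X)$ is open in $\cY(d)$.}

Take $[z]\in X$.
By Proposition~\ref{prop:transfer}(2) and Lemma~\ref{lem:rigid}(2), every module of $\Lin^\circ(d)$ close to $\wh{\rho_z}$ is conjugate to some $\wh{\rho_{z'}}(\tau)$.
Claim~1 forces $w(z')\neq0$.
So the preimage of $\iota(X)$ in $\Lin^\circ(d)$ is a neighbourhood of each $\wh{\rho_z}$.
This preimage is the union of the $G\times\bT$-orbits of these modules, and is therefore open for the Euclidean topology.
Together with Claim~2, this shows that $\iota(X)$ is a union of connected components of $\cY(d)$.
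In particular it is Zariski open.

\emph{Claim 4: the morphism $\iota$ is an isomorphism onto its image.}

For $\lambda\in\C$ let $\Omega_\lambda\subset\Lin^\circ(d)$ be the Zariski open $G\times\bT$-stable set where $a_{y_1}+\lambda a_{y_2}$ is invertible.
By Lemma~\ref{lem:rigid}(1) these sets cover the preimage of $\iota(X)$.
On $\Omega_\lambda$ define
$$\Theta:=(a_{hy_1}+\lambda a_{hy_2})(a_{y_1}+\lambda a_{y_2})^{-1}\quad\text{and}\quad\theta_m:=\tr(\Theta^ma_Z),\quad m\in[n].$$
The $\theta_m$ are regular and $G$-invariant, and have weight $(1,0)$ for $\bT$.
At $\wh{\rho_z}(\tau)$ we have $\Theta=1\otimes h$, so that $\theta_m=2\sum_ii^mz_i$.
Inverting the Vandermonde matrix expresses $z$ linearly in terms of the $\theta_m$.
Since $\cY(d)$ is a geometric quotient, this gives a regular inverse of $\iota$.

It remains to describe the preimage of $\iota(X)$ in $\Spec(d)$.
Let $\wh X\subset\C^n\setminus\{0\}$ be the cone over $X$.
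Replacing $a_Z$ by $b_Z$ in $\theta_m$ recovers $\tau z$.
Hence $(z,\tau)\mapsto[\wh{\rho_z}(\tau)]$ identifies $\wh X\times\C^*$ with the preimage of $\iota(X)$ in $\cM(d)$, and $\bT$ acts by
$$(t_1,t_2)\cdot(z,\tau)=(t_1z,\ t_1^{-1}t_2\tau).$$
This is a principal $\bT$-bundle over $X$, trivial over each chart $\{z_i\neq0\}$.
By Lemma~\ref{lem:equations}(3) it is trivial if $X$ is affine.
Dividing by $\R_{>0}^2$ and using Theorem~\ref{theo:A}(1) finishes the proof.\qed

\subsection{Consequences}

\begin{corollary}\label{cor:all}
Fix $k\geq2$.
A complex variety is isomorphic to a connected component of $\cY(d)$, for some row-finite locally convex $k$-graph and some $d$, if and only if it is connected, quasi-projective and defined over $\ov\Q$.
All of them occur for the single $k$-graph $\Gamma\times\N^{k-2}$.
\end{corollary}
\begin{proof}
The conditions are necessary by Theorem~\ref{theo:A}(3).
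Conversely, such a variety $X_0$ is defined over a number field.
Regarding it as a scheme over $\Q$ gives a quasi-projective variety $X$ defined over $\Q$, which over $\C$ is the disjoint union of the Galois conjugates of $X_0$.
Theorem~\ref{theo:C} applied to $X$ settles the case $k=2$.

The graph $\Gamma\times\N^{k-2}$ has one additional loop of each new colour, commuting with all edges.
By Schur's lemma these loops act by nonzero scalars on every module of $\Lin^\circ(d)$.
So $\cM(d)$ is multiplied by $(\C^*)^{k-2}$ and $\cY(d)$ is unchanged.
\end{proof}

\begin{corollary}
Let $K$ be a finite connected simplicial complex.
For all large even $d$, the space $\Spec(d)$ of $\Gamma$ has a connected component that is homotopy equivalent to $K\times\T^2$.
\end{corollary}
\begin{proof}
Realise $K$ inside the standard simplex and let $X$ be the union of the complex affine spans of its faces.
This is an affine variety defined over $\Q$.
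These spans intersect in the same pattern as the faces, and their nonempty intersections are affine spaces.
By the nerve theorem $X$ is homotopy equivalent to $K$.
Now apply Theorem~\ref{theo:C}.
\end{proof}

\section{Explicit examples}

\subsection{A $2$-graph with four edges}\label{sec:small}
Take one vertex, blue edges $a_1,a_2$, red edges $b_1,b_2$, and the rules
$$a_1b_1=b_2a_1,\quad a_1b_2=b_1a_1,\quad a_2b_1=b_1a_2,\quad a_2b_2=b_2a_2.$$
In dimension one they reduce to $a_1(b_1-b_2)=0$.
(Such binomial varieties of characters were studied by Power \cite{Power}.)
Hence $\cY(1)\subset\bP^1\times\bP^1$ is the union of two lines meeting at a point, and $\Spec(1)\subset S^3\times S^3$ is a principal $\T^2$-bundle over it.
Above the node, $\Spec(1)$ is locally homeomorphic to $\R^2\times\{(x,y)\in\C^2:\ xy=0\}$.
Its local homology in degree four is $\Z^2$, so it is not a topological manifold.

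\subsection{Pythagorean dimension two}\label{sec:dim2}

\begin{proposition}
Let $X$ be a projective variety defined over $\Q$.
There is a $2$-graph $\Lambda$ with one vertex and $\cOL\simeq\cO_2$ such that $X$ is isomorphic to an open and closed subvariety of $\cY(2)$.
In contrast, an elliptic curve is never a connected component of $\cY(1)$ for a row-finite $2$-graph with one vertex.
\end{proposition}
\begin{proof}
As in the proof of Lemma~\ref{lem:equations}, we may assume that $X\subset\bP^{N-1}$ is cut out by integer linear forms and equations $z_az_b=z_{a'}z_{b'}$.
Let $B$ be the admissible ring with distinguished generators $z_0,\dots,z_{N-1}$ of degree one, subject to these equations and to $z_az_b=z_bz_a$.
Take $\Lambda=\Lambda_B$.
The one-dimensional $B$-modules $\rho_z$ are the points $z$ of the cone over $X$, and they are irreducible and regular when $z\neq0$.
By Proposition~\ref{prop:transfer}, the map $[z]\mapsto\varpi(\wh{\rho_z})$ is a morphism $X\to\cY(2)$ with open image.
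The image is closed since $X$ is projective, and the functions $\tr a_{z_i}=2z_i$ provide a regular inverse.

For the second statement, note that $\Lin(1)$ is defined by equalities between monomials.
The locus where a given set of coordinates is nonzero and the others vanish is thus empty or a closed subgroup of a torus.
Hence $\cY(1)$ is the union of the images of finitely many tori.
Every morphism from a torus to an elliptic curve is constant.
\end{proof}

\subsection{The $2$-graph of Brin's group}
Let $\Lambda$ have one vertex, two blue edges and two red edges, with each blue edge commuting with each red edge.
This is the last example of \cite{BSW}, where modules are built as tensor products and their classification is left open.
Write $\cM_2(d)$ and $\Spec_2(d)$ for the spaces attached to the $1$-graph with one vertex and two loops.

\begin{proposition}
For each $d\geq1$ the tensor product of modules induces a homeomorphism
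$$\bigsqcup_{d_1d_2=d}\Spec_2(d_1)\times\Spec_2(d_2)\simeq\Spec(d).$$
So $\Spec(d)$ has one connected component for each factorisation $d=d_1d_2$, and this component is a smooth manifold of dimension $2d_1^2+2d_2^2+2$.
\end{proposition}
\begin{proof}
The path algebra is the tensor product of two free algebras.
Each of its finite dimensional irreducible modules is thus a tensor product of irreducible modules, of dimensions $d_1$ and $d_2$ say, which are unique up to isomorphism.
Conversely, every such tensor product is irreducible.
The blue and the red edges generate unital algebras of dimensions $d_1^2$ and $d_2^2$.
These dimensions are lower semicontinuous and have constant product, so they are locally constant.
The trace of a word in either factor is its trace in the tensor product divided by $d_2$ or by $d_1$.
Hence $\cM(d)$ is $\bT$-equivariantly isomorphic to $\bigsqcup\cM_2(d_1)\times\cM_2(d_2)$.
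We conclude by Theorems~\ref{theo:A} and~\ref{theo:B}.
\end{proof}

\end{document}
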